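# The length of the Hochschild–Serre spectral sequence of a split crystallographic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. We prove that the integral Hochschild–Serre spectral sequences of the groups $\mathbb Z^n\rtimes G$ all collapse if and only if $|G|$ is squarefree. They all degenerate at a page independent of the lattice if and only if $\mathbb ZG$ has finite representation type. We also prove Totaro's conjecture that split extensions with abelian kernel can have arbitrarily long differentials.

## 1. Introduction

For a finite group $G$ and a $\mathbb ZG$-lattice $L$, consider the spectral sequence
$$E_2^{ij}=H^i(G,\Lambda^jL^*)\Longrightarrow H^{i+j}(L\rtimes G,\mathbb Z).\tag{1}$$
Adem and Pan [AP] computed the cohomology of toroidal orbifolds by proving
$$H^m(L\rtimes G,\mathbb Z)\cong\bigoplus_{i+j=m}H^i(G,\Lambda^jL^*)\tag{2}$$
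when $L$ restricts on each Sylow subgroup to a sum of lattices of rank at most two. We determine for which $G$ this holds for all lattices, and for which $G$ it fails without bound.

The *length* of a spectral sequence is the supremum of the $r\ge2$ with $d_r\ne0$, or $1$ if there is no such $r$. Let $\ell(G)$ be the supremum of the lengths of (1) over all $L$. Requiring a faithful action does not change $\ell(G)$, since we may add a summand $\mathbb ZG$.

### Previous results

- Adem, Ge, Pan and Petrosyan [AGPP] proved (2), and $\ell(G)=1$, for $|G|$ squarefree. They conjectured (2) for all cyclic groups. Explicit formulas in the squarefree cyclic case are in [SV].
- Langer and Lück [LL] proved that conjecture for actions free outside the origin. They disproved it, with $d_2\neq0$, for cyclic groups of order divisible by $4$. Petrosyan and Putrycz [PP] found a counterexample for $C_9$ by computer.
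- Formulas for $d_2$ are given in [CV] and [PS].
- Totaro [T] found a nonzero differential "at $d_p$ or later" in mod $p$ cohomology, for kernels that are lattices, elementary abelian groups or compact tori. He wrote: "I expect that there can be nonzero differentials arbitrarily far along in the spectral sequence in all of these cases, but the problem remains open." Benson and Feshbach [BF] had obtained such differentials with nonabelian kernels.

I know of no earlier examples of unbounded length at a fixed prime with abelian kernel, even when $G$ is allowed to vary. I also know of no earlier bound on $\ell(G)$ outside the squarefree case.

### New results

**Theorem A.** *Let $G$ be a finite group.*

1. *$\ell(G)=1$ if and only if $|G|$ is squarefree. Otherwise there is a lattice for which (2) fails for infinitely many $m$.*
2. *$\ell(G)<\infty$ if and only if, for every prime $p$, the Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$.*

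By Jones's theorem [J], the condition in part 2 holds exactly when there are finitely many isomorphism classes of indecomposable $\mathbb ZG$-lattices. Thus one page suffices for all groups $\mathbb Z^n\rtimes C_4$, while the groups $\mathbb Z^n\rtimes C_8$ have arbitrarily long differentials.

**Theorem B (Totaro's conjecture).** *Let $G$ be a finite group containing $C_p\times C_p$. There is a $G$-module $A$ of each of the following kinds: a lattice, an elementary abelian $p$-group, and a compact torus, such that for every $n\ge1$ the spectral sequence*
$$H^*(G,H^*(BA^n,\mathbb F_p))\Longrightarrow H^*(B(A^n\rtimes G),\mathbb F_p)$$
*has length at least $c(p-1)n+1$. Here $c=2$ for the torus and $c=1$ otherwise. For the lattice, the same bound holds with integral coefficients.*

Sections 3–5 construct long differentials for $C_p\times C_p$, $Q_8$ and $C_{p^3}$, and a nonzero differential for $C_{p^2}$. Sections 6–7 prove that $\ell(C_{p^2})$ is finite; we do not determine its value. Finite representation type does not give this formally: by Theorem B, the powers of a single lattice can have unbounded length.

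## 2. Preliminaries

We write $N_G$ for the norm element and $I_G$ for the augmentation ideal. A bar denotes reduction mod $p$, and $\beta$ is the integral Bockstein.

We use Tate cohomology $\hat H$ of bounded complexes and the stable category, in which perfect complexes are zero [Br, Bu]. Every stable object is represented by a lattice. Tate and ordinary cohomology agree above the top degree of the complex. Tate duality gives perfect pairings
$$\hat H^0(G,D)\times\hat H^0(G,D^*)\to\mathbb Z/|G|,\qquad \hat H^{-1}(G,\bar D)\times\hat H^0(G,\bar D^*)\to\hat H^{-1}(G,\mathbb F_p).$$

Put $T_L=(L\otimes\mathbb R)/L$. For a bounded below complex $X$, write $X_j=\tau_{\le j}X$. Then (1) is the spectral sequence of the filtration $X_j$ of $X=C^*(T_L)$.

**Lemma 2.1.** *The spectral sequence $H^i(G,H^jX)\Rightarrow H^{i+j}(G,X)$ has length at most $s+1$ if and only if, for all $j$, every class in $H^*(G,X_j)$ that vanishes in $X$ vanishes in $X_{j+s}$. In particular, a class from $X_a$ that is nonzero in $X_b$ and zero in $X$ forces length at least $b-a+2$.*

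*If $X$ is bounded and $G$ has periodic cohomology, the same holds with $\hat H^*$.*

*Proof.* Let $\iota$ be the transition map in the exact couple. Since the filtration is bounded below, all $d_r$ with $r\ge s+2$ vanish exactly when $\ker\iota\cap\operatorname{im}\iota^s=0$. This is the stated condition.

Periodicity moves any Tate class into the range where $\hat H=H$, so the ordinary condition implies the Tate condition. Conversely, $H^m(G,X_{j+s})$ equals $H^m(G,X)$ for $m\le j+s$, and equals $\hat H^m(G,X_{j+s})$ for $m>j+s$. ∎

**Lemma 2.2.** *If $H\le G$ then $\ell(H)\le\ell(G)$. Moreover, $\ell(G)$ is the maximum of $\ell$ over the Sylow subgroups.*

*Proof.* For an $H$-module $A$, let $A'=\operatorname{Map}_H(G,A)$. The projections onto and inclusions of the factors exhibit $\operatorname{Ind}_H^G\tilde C^*(BA)$ as a direct summand of $\tilde C^*(BA')$. Shapiro's lemma gives the first claim. By restriction and transfer, the $p$-localization of (1) is a retract of the $p$-local spectral sequence for a Sylow $p$-subgroup. ∎

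The same argument reduces Theorem B to $G=C_p\times C_p$. We use four further facts.

**(F1)** There are canonical, mutually dual maps $L^*[-1]\to\tilde C^*(T_L)$ and $\tilde C_*(T_L)\to L[1]$. The corresponding class in $H^1_G(T_L;L)$ is additive under the group law. Evaluating it at fixed points gives $\pi_0(T_L^G)\cong H^1(G,L)$.

**(F2)** Suppose a $p$-group $G$ has a unique subgroup $Z$ of order $p$. Then $C^*(T_L)\to C^*(T_L^Z)$ is a stable isomorphism, because $G$ acts freely off $T_L^Z$.

**(F3)** For $G=C_p$, the complex $C^*(T_L;\mathbb Z_{(p)})$ is equivariantly quasi-isomorphic to its cohomology. This is what the compatible actions constructed in [AGPP, §§3–4] provide.

**(F4)** If $C_p$ acts affinely and without fixed points on a torus, then that torus maps equivariantly to a circle with a nontrivial rotation action. Indeed, it is a $T_L$-torsor with nonzero class in $H^2(C_p,L)$. By periodicity and Tate duality, some invariant map $L\to\mathbb Z$ detects this class. Push the torsor forward along that map.

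## 3. The group $C_p\times C_p$: proof of Theorem B

Let $G=C_p\times C_p$ and let $t_1,t_2$ be a basis of $H^2(G,\mathbb Z)$. Let $\zeta\in H^4(G,\mathbb Z)$ be a quadratic form in $t_1,t_2$ that is irreducible over $\mathbb F_p$. Let $K$ be a lattice representing the cone of $\zeta:\mathbb Z\to\mathbb Z[4]$; up to shift this is Carlson's module $L_\zeta$. It has three properties.

- $\zeta^2$ annihilates $K$ stably.
- $K$ is projective over each subgroup of order $p$, since $\zeta$ is invertible there.
- $\bar K$ is not projective, since $\zeta$ is not invertible in $\hat H^*(G,\mathbb F_p)$.

Choose a lattice $L$ with $L[c]\cong\operatorname{End}(K)$ stably, and let $\alpha\in H^c(G,L)$ correspond to the identity. Then $\bar\alpha^{\otimes n}\ne0$, because composition of endomorphisms sends it to the identity of $\bar K$.

Take $A=L$ or $A=\bar L$ if $c=1$, and $A=T_L$ if $c=2$. Put
$$X=\tilde C^*(BA;\mathbb F_p)^{\otimes n},\qquad a=cn,\qquad b=pcn-1.$$
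The complex $X$ is a summand of $C^*(BA^n;\mathbb F_p)$, and $X_a=(\bar L^*)^{\otimes n}[-a]$.

**A class that survives to $X_b$.** The class $\alpha$ determines a homotopy fixed point of the Eilenberg–MacLane space $BA$. Evaluation there gives $f:X\to\mathbb F_p$, whose restriction to $X_a$ is $\pm\bar\alpha^{\otimes n}$. By Tate duality there is $z\in\hat H^{-1}(G,X_a)$ with $f(z)\ne0$. In particular, $z$ is nonzero in $X_b$.

For $0<j<pc$, the module $H^j(BA;\mathbb F_p)$ is a summand of a sum of positive tensor powers of $\bar L^*$. It is therefore projective over each subgroup $C$ of order $p$. Every Künneth term of $H^*(X_b)$ has such a factor, so $\hat H^*(C,X_b)=0$. For a suitable $C$, the class $t_1$ is represented by
$$0\to\mathbb Z\to\mathbb Z[G/C]\to\mathbb Z[G/C]\to\mathbb Z\to0.$$
Hence $t_1$ acts bijectively on $\hat H^*(G,X_b)$, and $t_1^kz$ is nonzero in $X_b$ for every $k$.

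**It dies in $X$.** We use Steenrod operations as in Carlsson's work [C], on which [T] also relies. For large $k$, the class $t_1^kz$ is an ordinary cohomology class. Let $y\in H^*(B(A^n\rtimes G),\mathbb F_p)$ be its image, so that $\zeta^2y=0$. If $q$ is a sufficiently large power of $p$, the Cartan formula and instability give
$$0=P^q(\zeta^qy)=(P^1\zeta)^qy.$$
For $p=2$, read $P^i=Sq^{2i}$.

Over $\mathbb F_{p^2}$, factor $\zeta=\mu\mu'$ into conjugate linear forms. Then $P^1\mu=\mu'^p$ and $P^1\mu'=\mu^p$, so $P^1\zeta=\mu^{p+1}+\mu'^{p+1}$ is coprime to $\zeta$. The ideal $(\zeta^2,(P^1\zeta)^q)$ therefore contains a power of $t_1$, and this power kills $y$.

Lemma 2.1 gives length at least $b-a+2=c(p-1)n+1$.

**Integral coefficients.** For $A=L$, truncation commutes with reduction mod $p$, and we use $\beta z$. Since $\hat H^{-1}(G,\mathbb Z)=0$, we have $f(\beta z)=\beta f(z)\neq0$. As before, $t_1$ acts bijectively on the Tate cohomology of the integral truncation at $b$. So $t_1^k\beta z=\beta(t_1^kz)$ survives to that truncation, and it dies in the full complex for large $k$. ∎

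## 4. Lower bounds for $C_{p^2}$ and $Q_8$

Let $G$ be $C_{p^2}$, or $Q_8$ with $p=2$. Let $Z$ be its subgroup of order $p$. Put $Q=G/Z$ and $J=\mathbb ZQ/\mathbb ZN_Q=I_Q^*$.

**Proposition 4.1.** *Let $0\to U\to V\xrightarrow{\tau}J\to0$ be an exact sequence of $\mathbb ZQ$-lattices. Suppose that no $Q$-endomorphism $\phi$ of $\bar V^{\otimes n}$ is the identity on $\bar U^{\otimes n}$ and satisfies $\tau^{\otimes n}\phi=0$. Then $\ell(G)\ge(p-1)n+1$.*

*Proof.* Identify $I_Q$ with $I_G^Z$, and let $L$ be the pushout of $V^*\leftarrow I_Q\to I_G$. The torus $T=T_L$ contains $T_0=T_{V^*}$ and
$$S=T_{I_G}=\{f:G\to\mathbb R/\mathbb Z\ :\ \textstyle\sum f=0\}.$$
The quotient $T/S=T_{U^*}$ is also a quotient of $T_0$, so $T^Z=T_0+S^Z$. Every component of $S^Z$ contains a constant function. Hence every component of $T^Z$ is a translate of $T_0$ by a $G$-fixed point of $S$.

Put
$$\Lambda=V^{\otimes n}/U^{\otimes n},\qquad X=C^*(T^n\times T_\Lambda),\qquad a=n+1,\qquad b=pn.$$
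Let $B=U^{\otimes n}\otimes\Lambda^*$, and let $z\in H^1(Q,B)$ be the class of the extension $V^{\otimes n}$. The product of the maps (F1) is a map $B[-a]\to X_a$. By inflation we regard $z$ as a class in $\hat H^{a+1}(G,X_a)$.

*The class dies in $X$.* Each component of $(T^Z)^n\times T_\Lambda$ is $G$-isomorphic to $T_0^n\times T_\Lambda$, compatibly with the projection to $(T/S)^n\times T_\Lambda$. On that component, the map from $B[-a]$ factors through $(V^{\otimes n}\otimes\Lambda^*)[-a]$, where $z$ vanishes. Now apply (F2).

*The class survives to $X_b$.* Take a periodicity class $e\in H^{4k}(G,\mathbb Z)$ with $k$ large. The central subgroup $Z$ acts trivially on $T_0^n\times T_\Lambda$. Restriction to this subspace, followed by a Künneth projection, gives a $Q$-map
$$\pi:H^{a+4k}(Z,X_b)\to H^{4k}(Z,\mathbb Z)\otimes V^{\otimes n}\otimes\Lambda^*\cong\bar V^{\otimes n}\otimes\Lambda^*.$$
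We claim that $\pi$ lands in $K\otimes\Lambda^*$, where $K=\ker\bar\tau^{\otimes n}$.

Each $\gamma\in I_Q$ is the $Z$-norm of an element of $I_G$. So the loop $\gamma:S^1\to T$ factors $Z$-equivariantly through the diagonal $S^1\to(S^1)^p$, with $Z$ permuting the factors. For $0<j<p$, the module $H^j((S^1)^p)$ is free over $\mathbb ZZ$. Integration over the diagonal therefore factors stably through $\tau_{\ge p}C^*((S^1)^p)$.

Consequently, integration over a product of $n$ such loops and one loop in $T_\Lambda$ factors stably through $\tau_{\ge pn+1}X$. It vanishes on $X_b$, which proves the claim.

The class $ez$ restricts to zero on $Z$, so it has a Hochschild–Serre edge image in $H^1(Q,H^{a+4k}(Z,X_b))$. Up to a unit, $\pi$ sends this to the image of $z$ in
$$H^1(Q,K\otimes\Lambda^*)=\operatorname{Ext}^1_{\mathbb ZQ}(\Lambda,K).$$
If that image were zero, the map $U^{\otimes n}\to K$ would extend to $V^{\otimes n}$, giving a forbidden $\phi$. So $z$ is nonzero in $X_b$, and Lemma 2.1 applies. ∎

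**Corollary 4.2.** *$\ell(C_{p^2})\ge p$ and $\ell(Q_8)=\infty$.*

*Proof.* For $C_{p^2}$, take $V=\mathbb ZQ$ and $n=1$. The map $\phi$ would retract the indecomposable module $\mathbb F_pQ$ onto its socle, which is impossible.

For $Q_8$, write $Q=\langle g,h\rangle$. Let $\mathbb Z^-$ be the sign module with kernel $\langle h\rangle$. Take
$$V=\mathbb Z^-\oplus\mathbb ZQ,\qquad\tau(k,f)=k(1+h)+f.$$
Then $U\cong\mathbb Z[Q/\langle h\rangle]$ is generated by $v=(-1,1+h)$. Since $\bar V^{\otimes n}$ is the sum of $\mathbb F_2$ and a free module, $\phi$ is stably a scalar.

The class of $v^{\otimes n}$ in $\hat H^0(\langle h\rangle,\bar V^{\otimes n})$ is nonzero and is fixed by $\phi$, so the scalar is $1$. Over $\langle g\rangle$, the module $U$ is free, so $\tau^{\otimes n}$ is a stable isomorphism and the scalar is $0$. Thus $\phi$ does not exist for any $n$. ∎

## 5. The group $C_{p^3}$

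**Theorem 5.1.** $\ell(C_{p^3})=\infty$.

Let $G=\langle g\rangle\cong C_{p^3}$, with subgroups $Z\subset H$ of orders $p$ and $p^2$. Put $\Delta=G/H$, and write $\operatorname{Tr}$ for the transfer from $H$ to $G$.

**Lemma 5.2.** *Suppose $\alpha\in\hat H^0(G,D)$ and $\bar\alpha$ is a transfer. Then there is $\xi\in\hat H^0(H,D\otimes D)$ with $\operatorname{Tr}\xi=0$ and $p\xi=p\,\alpha\otimes\alpha$.*

*Proof.* For every $\kappa\in\hat H^0(G,D^*)$, the reduction of $\kappa(\alpha)\in\mathbb Z/p^3$ is a transfer in $\hat H^0(G,\mathbb F_p)$, hence zero. Tate duality gives $p^2\alpha=0$, so $p\alpha=\beta\eta$ for some $\eta$. Write $\bar\alpha=\operatorname{Tr}u$. Then
$$\operatorname{Tr}(\alpha\otimes\alpha)=p\,\alpha\otimes\alpha=\beta(\eta\otimes\bar\alpha)=\operatorname{Tr}\beta(\eta\otimes u).$$
Take $\xi=\alpha\otimes\alpha-\beta(\eta\otimes u)$. ∎

*Proof of Theorem 5.1.* Define the lattice
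$$Y=\{(k,f)\in\mathbb Z\oplus\mathbb ZG\ :\ f\text{ maps to }kN_\Delta\text{ in }\mathbb F_p\Delta\},\qquad y_0=(p,0).$$
Let $\epsilon(f)$ be the sum of the coefficients of $f$ on $H$. Then $\lambda(k,f)=(k-\epsilon(f))/p$ is an $H$-map $Y\to\mathbb Z$ with $\lambda(y_0)=1$. We need three properties.

**(a)** *$\bar y_0$ is a transfer.* The element $u=(0,-p)$ is $H$-invariant modulo $pY$, and
$$\textstyle\sum_{i<p}g^iu=y_0-p\,(1,\sum_{i<p}g^i).$$

**(b)** *Stably over $H$, $Y\cong\mathbb Z\oplus\mathbb F_p^{p-1}[-1]$.* Indeed, $\ker\lambda$ is the kernel of the surjection $\mathbb ZG\to\mathbb F_p\Delta/\mathbb F_pN_\Delta$.

**(c)** *The image of $\hat H^0(H,Y)\to\hat H^0(Z,Y)$ is generated by $y_0$.* The group $Y^H$ is spanned by $y_0$ and the elements $(0,g^iN_H)$. The latter are $Z$-norms in $Y$, because $[H:Z]=p$.

Put $L=I_G\otimes Y$, so that $L[1]\cong Y$ stably. Let $T=T_L$ and $\mathcal C=\tilde C_*(T)$. Let $\mathcal C'$ be the fibre of $\mathcal C\to L[1]$; its homology lies in degrees at least $2$. By (F1), there is $q\in T^G$ such that $\alpha_1=[q]-[0]\in\hat H^0(G,\mathcal C)$ maps to $y_0$.

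**Step 1. Over $H$, the map $\mathcal C'\to\mathcal C$ is stably split injective.**

Call an $H$-lattice $M$ *good* if $\tilde C_*(T_M)\to M[1]$ has a stable section. Projectives are good, and goodness passes to sums and summands. So it depends only on the stable isomorphism class. By (b) and periodicity, $L\cong\mathbb Z[-1]\oplus\mathbb F_p^{p-1}$ stably over $H$.

The first summand is represented by $I_H$. A fixed point $q_1$ generating $H^1(H,I_H)$ gives a stable isomorphism $\mathbb Z\to I_H[1]$ that factors through the chains. So $I_H$ is good.

The object $\mathbb F_p$ is represented by an extension $0\to\mathbb Z\to M\to I_H\to0$ whose class is $p$ times a generator of $H^2(H,\mathbb Z)$. Let $\Sigma\subset T_M$ be the circle over $q_1$. The composite $C_*(\Sigma)\to\tilde C_*(T_M)\to M[1]$ is the middle map of a morphism of triangles
$$(\mathbb Z[1]\to C_*(\Sigma)\to\mathbb Z)\longrightarrow(\mathbb Z[1]\to M[1]\to I_H[1]).$$
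The outer maps are the identity and the class of $q_1$. So the middle map is a stable isomorphism, and $M$ is good.

**Step 2. Let $D$ be the cone of $\mathcal C'^{\otimes n}\to\mathcal C^{\otimes n}$, and let $\alpha\in\hat H^0(G,D)$ be the image of $\alpha_1^{\otimes n}$. Then $\bar\alpha$ is a transfer.**

Work in the stable category of $\mathbb F_pG$. Let $\theta:P\to\mathbb F_p$ be the fibre of $N_\Delta:\mathbb F_p\to\mathbb F_p\Delta$. A class is a transfer exactly when its composite with $\theta$ is zero. The map $\theta$ vanishes over $H$.

Suppose $\psi:P\to M$ vanishes over $H$. By (a) and Frobenius reciprocity, $\psi\otimes\bar y_0=0$. So $\psi\otimes\bar\alpha_1$ lifts to a map $P\to M\otimes\bar{\mathcal C}'$. By Step 1, this lift again vanishes over $H$.

Starting from $\theta$ and repeating $n$ times, we lift $\bar\alpha_1^{\otimes n}\theta$ to $\bar{\mathcal C}'^{\otimes n}$. Hence $\bar\alpha\theta=0$.

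**Step 3. Regard $\lambda$ as a class in $\hat H^0(H,\tilde C^*(T))$ by (F1). There is $\varphi\in\hat H^0(G,\tilde C^*(T))$ with $p\lambda=p\varphi$ over $H$.**

By (F2), we may work on $T^Z$. Let $T_0$ be its identity component. By (b), $H$ preserves every component. By (c), the components with an $H$-fixed point are $jq+T_0$ for $0\le j<p$. Let $\varphi$ be the $G$-invariant function equal to $j$ on $jq+T_0$ and to zero elsewhere.

On $jq+T_0$, additivity in (F1) gives $\lambda=j+\lambda|_{T_0}$. The second term comes from
$$\hat H^{-1}(H,H^1(T_0))\cong H^1(H/Z,H^1(T_0)),$$
which is killed by $p$.

By (F4), every other component maps to a circle on which $H/Z$ rotates freely. The Gysin sequence gives $\hat H^0_H(S^1)=\mathbb Z/p$ for that circle. So $p$ kills the equivariant Tate cohomology ring of such a component. This proves Step 3.

**Step 4. The long differential.**

Let $W=\mathbb Z\Delta/\mathbb ZN_\Delta=H^1(T_{I_\Delta})$, and let $w\in W$ be the class of $1$. Take a path in $T_{I_\Delta}$ lifting to the segment from $0$ to $1-N_\Delta/p$. Its translates define an equivariant map from a graph to $T_{I_\Delta}$ that is an isomorphism on $H_1$. Hence $W[-1]$ is a summand of $C^*(T_{I_\Delta})$. Up to a shift,
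$$X=\tilde C^*(T)^{\otimes2n}\otimes W$$
is therefore a summand of $C^*(T^{2n}\times T_{I_\Delta})$. Define
$$z=\operatorname{Tr}(p\,\lambda^{\otimes2n}\otimes w)\in\hat H^0(G,X_{2n}).$$
By Step 3, its image in $X$ is $p\,\varphi^{\otimes2n}\otimes\operatorname{Tr}w=0$.

Put $b=3n-1$. The dual of $X_b$ is $D_b\otimes W^*$, where $D_b$ is the truncation of $\mathcal C^{\otimes2n}$ to homological degrees at most $b$. The fibre of $\mathcal C^{\otimes2n}\to D\otimes D$ has homology in degrees at least $3n$. So $\mathcal C^{\otimes2n}\to D_b$ factors through $D\otimes D$.

Step 2 and Lemma 5.2 now give $\xi\in\hat H^0(H,D_b)$ with $\operatorname{Tr}\xi=0$ and $p\xi=p\,\alpha_1^{\otimes2n}$. The stable $G$-map $\mathbb Z\Delta\to D_b$ corresponding to $\xi$ kills $N_\Delta$. It factors through a map $\kappa:W\to D_b$ with $\kappa(w)=\xi$. Viewing $\kappa$ as a class in $\hat H^0(G,X_b^*)$, we get
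$$\langle\kappa,z\rangle=\operatorname{Tr}\big(\lambda^{\otimes2n}(p\xi)\big)=\operatorname{Tr}(p)=p^2\ne0\quad\text{in }\mathbb Z/p^3.$$
So $z$ is nonzero in $X_b$. By Lemma 2.1, the length for $L^{2n}\oplus I_\Delta$ is at least $n+1$. ∎

## 6. Tensor products of filtered $\mathbb F_pC_p$-modules

Let $Q=\langle g\rangle\cong C_p$ and $x=g-1$. All modules in this section are finite dimensional over $\mathbb F_p$.

We describe a real-indexed increasing filtration by the function $\nu$ giving the level of each vector, with $\nu(0)=-\infty$. A basis is *orthogonal* if the level of every vector is the largest level of a basis vector occurring in it. Tensor products carry the tensor filtration. A filtration by submodules is *split* if it comes from a grading by submodules.

Tate cohomology is computed by the periodic complex with differentials $x$ and $x^{p-1}$. For a nonzero class $\eta$, let $\rho_\nu(\eta)$ be the least level of a cocycle representing it. Let $\delta_\nu$ be the least $\delta\ge0$ such that every coboundary $m$ has a primitive of level at most $\nu(m)+\delta$.

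**Proposition 6.1.** *To each filtered $\mathbb F_pQ$-module $(M,\nu)$ one can assign a split filtration $\nu^\circ$ and a constant $c(M)$ with the following property. On any tensor product $M_1\otimes\dots\otimes M_n$,*
$$\delta_\nu\le c\qquad\text{and}\qquad|\rho_\nu-\rho_{\nu^\circ}|\le c,\qquad\text{where }c=\max_i c(M_i).$$

The point is that $c$ does not grow with $n$. We deform the filtration using the $\mathfrak{sl}_2$-weights of a nilpotent operator, an idea modelled on the contracting action on a Slodowy slice.

*Proof.* Call a family of filtrations $\nu_s$ on $M$, for $0\le s_0\le s\le s_1$, an *elementary path* if the following holds. There is a basis $\{x^ib:b\in\mathcal B,\ 0\le i<a_b\}$, with $a_b\le p$, that is orthogonal for every $\nu_s$, and there are constants $\gamma_b$, such that
$$\nu_s(x^ib)=\gamma_b+s(a_b-1-2i),\tag{3}$$
$$\nu_s(x^{a_b}b)<\gamma_b-s(a_b+1)\qquad(s_0<s<s_1).\tag{4}$$
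Along such a path, $x$ lowers $\nu_s$ by at least $2s$.

**Constructing a path.** Suppose $x$ lowers $\nu_{s_0}$ by at least $2s_0$. Initially $s_0=0$ and $\nu_0=\nu$. Let $\bar x$ be the induced operator of degree $-2s_0$ on the associated graded space. Lift homogeneous generators of its Jordan blocks to elements $b\in M$, and let $a_b$ be the block lengths. The $x^ib$ form an orthogonal basis, and (3) and the strict inequality (4) hold at $s_0$ for suitable $\gamma_b$.

We can arrange that $x^{a_b}b$ involves only basis vectors $x^jb'$ with $j<a_b$. Call a term $k\,x^jb'$ of $x^{a_b}b$ *bad* if $j\ge a_b$. Its *defect* is the positive number
$$\nu_{s_0}(b)-2s_0a_b-\nu_{s_0}(x^jb').$$
For all bad terms simultaneously, subtract $k\,x^{j-a_b}b'$ from $b$. This cancels the bad terms and changes each basis vector by something lower by at least the minimal defect. The remaining terms already satisfied (4) strictly. So any bad terms that appear on re-expanding them have strictly larger defect than that minimum. There are finitely many possible defects, so repetition removes all bad terms.

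Now define $\nu_s$ by (3) for as long as (4) holds. A term $x^jb'$ with $j<\min(a_b,a_{b'})$ has slope $a_{b'}-1-2j>-a_b-1$ in $s$. Therefore, unless every $x^{a_b}b$ is zero, equality in (4) first occurs at a finite $s_1$.

At $s_1$, for some $b$, the element $\bar x^{a_b}\bar b$ is a nonzero combination of vectors $\bar x^j\bar b'$ with $j<a_b$. For every $k$, the image of $\bar x^k$ still contains all basis vectors with $j\ge k$. So the rank of $\bar x^{a_b}$ has increased, and no power of $\bar x$ has lost rank. Restart the construction at $s_1$.

After finitely many restarts, say at time $\sigma(M)$, all $x^{a_b}b$ vanish. Formula (3) then defines an elementary path on all of $[0,\infty)$. Its value at $s=0$ is a split filtration, which we call $\nu^\circ$.

Thus, for any $\sigma\ge\sigma(M)$, a finite sequence of elementary paths joins $\nu$ to $\nu^\circ$, with $s$ running from $0$ to $\sigma$ and back to $0$.

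**Estimates on a tensor product.** Let $P=\bigotimes M_i$, and run all the paths simultaneously with $\sigma=\max\sigma(M_i)$. Write $\rho_s=\rho_{\nu_s}$. Let $\delta_s$ be the least $\delta\ge0$ such that, for $k=1$ and $k=p-1$, each $m\in x^kP$ has a preimage of level at most $\nu_s(m)+2ks+\delta$. Both quantities are continuous along the path.

Consider an open interval on which every factor follows one elementary path. The tensor basis gives $P$ a bigrading $(\gamma,w)$ with $\nu_s=\gamma+sw$. Let $e_i$ be the Jordan operator on $M_i$ that agrees with $x$ except that it kills the last vector of each block. Put $e=\sum e_i$. Since $s>0$, the operator $x=\prod(1+x_i)-1$ differs from $e$ by terms lowering $\nu_s$ by more than $2s$.

Decompose $(P,e)$ into bihomogeneous Jordan blocks. We claim that every block of length less than $p$ has its weights $w$ centred at zero. Write $J_a$ for the centred block of length $a$. The Clebsch–Gordan rule gives $J_2\otimes J_a=J_{a-1}\oplus J_{a+1}$ for $a<p$. So each $J_a$ is a summand of a tensor power of $J_2$. Since a free module tensored with any module is free, the claim follows by induction. In particular, $|w|<p$ on all blocks of length less than $p$.

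For each block of length $p$ with generator $b$, replace the vectors $e^ib$ by $x^ib$. The basis remains orthogonal, with the same levels, throughout the interval. The new vectors span a free submodule $F$. On $P/F$, the level of each nonzero vector is $p$-Lipschitz in $s$.

Shift the filtrations on successive terms of the Tate complex by $2s$ and $2(p-1)s$, so that its differentials have filtered degree zero. Every filtered piece of the Tate complex of $F$ is then acyclic. Hence $P$ and $P/F$ have the same $\rho_s$ and $\delta_s$. It follows that $\rho_s(\eta)$ is $p$-Lipschitz and $\delta_s$ is $4p$-Lipschitz.

The whole path has length $2\sigma$, and $\delta_{\nu^\circ}=0$. So $c(M)=8p\,\sigma(M)$ works. ∎

If $M$ has an additional parity grading, we perform the construction on its two summands separately.

## 7. The upper bound for $C_{p^2}$

**Theorem 7.1.** $\ell(C_{p^2})<\infty$.

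*Proof.* Let $G=C_{p^2}$, let $Z$ be its subgroup of order $p$, and put $Q=G/Z$. By [J], every lattice is a direct sum $L=\bigoplus L_i$ of lattices from a fixed finite list. All constants below depend only on this list, and we take them to be integers.

Let $X=C^*(T_L)$. Identify degrees of equal parity using a generator $t\in H^2(G,\mathbb Z)$, and put
$$M=\hat H^*(Z,X),\qquad M_j=\hat H^*(Z,X_j).$$
These are finite $\mathbb F_pQ$-modules. By (F3), the maps $M_j\to M$ are injective, so they define a filtration $\nu$.

Every stable object over $\mathbb ZZ$ is a sum of shifts of $\mathbb Z$. So the Künneth map $\bigotimes M(L_i)\to M$ is an isomorphism, as is the induced map on associated graded modules. Proposition 6.1 therefore applies to $M$ with a constant $c$ independent of $L$.

We use the Hochschild–Serre spectral sequences for $Z\subset G$, with coefficients $X_j$ and $X$, in large total degree. Their columns begin with $H^i(Q,M_j)$ and $H^i(Q,M)$. In the rest of the proof, $d_2$ refers to these spectral sequences.

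**Step 1. Only columns $0,1,2$ contribute to the abutment.**

A class of filtration at least $3$ factors through the inflation of the canonical class in $H^3(Q,\Omega^3\mathbb Z)$. That class is $v\cdot y$, where $v$ generates $H^2(Q,\mathbb Z)$ and $y\in H^1(Q,\Omega^3\mathbb Z)$. The inflation of $v$ is divisible by $p$, and $py=0$. So the inflation of $v\cdot y$ vanishes.

**Step 2. There is a constant $c'$ such that every $\eta\in\hat H^*(Q,M)$ in the image of $d_2$ has a preimage $\eta'$ with $\rho_\nu(\eta')\le\rho_\nu(\eta)+c'$.**

Here $d_2$ is extended to Tate cohomology by $v$-periodicity. It is a derivation. It vanishes for the coefficient module $\mathbb Z$ by parity, so it is linear over $R=\hat H^*(Q,\mathbb F_p)$.

For odd $p$, we have $R=K\oplus Ku$, where $K=\mathbb F_p[v^{\pm1}]$ and $u^2=0$. For $p=2$, the ring $R$ is a graded field; put $K=R$ and $u=0$.

By (F2), $M(L_i)$ is the reduction of the $\mathbb ZQ$-lattice $H^*(T_{L_i}^Z)$. Its Jordan blocks therefore have lengths $1$, $p-1$ or $p$. So $\mathcal E_i=\hat H^*(Q,M(L_i))$ is free over $R$, and
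$$\mathcal E:=\hat H^*(Q,M)=\textstyle\bigotimes_R\mathcal E_i$$
as differential modules.

Decompose $\mathcal E_i$ according to the components of $T_{L_i}^Z$.

- Components permuted freely by $Q$ contribute zero.
- On a component with a fixed point, (F3) splits the cochains into shifts of $Q$-lattices. The $Z$-cohomology of a $Q$-lattice lies in even degrees, so $d_2=0$.
- On an invariant component with no fixed point, (F4) supplies a class $\xi$ with $d_2\xi$ a unit. It is pulled back from the generator of $H^1(S^1)$, which transgresses to a generator of $H^2(Q)$. This summand is then $\ker d_2\oplus\xi\ker d_2$, and $\ker d_2$ is free because $R$ is graded local.

Consequently $(\mathcal E_i,d_2)\cong R\otimes_K(S_i,d_2)$, where $S_i=\mathcal E_i/u\mathcal E_i$. The split filtration $\nu^\circ$ grades $\mathcal E_i$ by free $R$-submodules and so filters $S_i$.

Choose an orthogonal basis of $S_i$ in which it is a direct sum of one-term and two-term complexes. To do this, choose orthogonal complements along $\operatorname{im}d_2\subset\ker d_2\subset S_i$. On the last complement, choose a basis adapted both to its own filtration and to the one pulled back by $d_2$.

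Let $\rho'$ be the resulting tensor filtration on $\mathcal E\cong R\otimes_K\bigotimes S_i$, with $R$ in level zero. For $\rho'$, the complex $\mathcal E$ is an orthogonal sum of tensor products of one-term and two-term complexes. Each summand has zero differential or has a contraction acting on a single factor. So the assertion of Step 2 holds for $\rho'$.

It remains to compare $\rho'$ with $\rho_\nu$. Our $K$-linear splitting of $\mathcal E_i\to S_i$ differs from a $\nu^\circ$-graded splitting by an automorphism $1+uA_i$. Since $u^2=0$, the tensor product of these automorphisms is $1+u\sum A_i$, with inverse $1-u\sum A_i$. Each $A_i$ acts on one factor and comes from a finite list. Hence $|\rho'-\rho_{\nu^\circ}|$ is uniformly bounded. Proposition 6.1 bounds $|\rho_{\nu^\circ}-\rho_\nu|$, and Step 2 follows.

**Step 3. Conclusion.**

Let $z\in\hat H^m(G,X_j)$ vanish in $X$. By periodicity we may take $m$ large.

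Its image in column $0$ vanishes, since $M_j\to M$ is injective. Its image in $H^1(Q,M_j)$ vanishes in $H^1(Q,M)$, and hence already in $H^1(Q,M_{j+c})$, because $\delta_\nu\le c$.

So in $X_{j+c}$ the class $z$ is represented by some $z_2\in H^2(Q,M_{j+c})$. The image of $z_2$ in $H^2(Q,M)$ lies in the image of $d_2$. By Step 2, it equals $d_2\eta'$ for some $\eta'\in M_{j+c+c'}^Q$.

The class $z_2-d_2\eta'\in H^2(Q,M_{j+c+c'})$ vanishes in $H^2(Q,M)$, and hence in $H^2(Q,M_{j+2c+c'})$. Thus $z$ has filtration at least $3$ in $X_{j+2c+c'}$, and it vanishes there by Step 1.

Lemma 2.1 gives $\ell(G)\le2c+c'+1$. ∎

## 8. Proof of Theorem A

If $|G|$ is squarefree, then $\ell(G)=1$ by [AGPP]. Otherwise $G$ contains some $C_p\times C_p$ or $C_{p^2}$, and $\ell(G)\ge p$ by Theorem B, Corollary 4.2 and Lemma 2.2. The differentials we constructed occur in arbitrarily large total degree. For $m>\operatorname{rank}L$, both sides of (2) are finite, and a nonzero differential in total degree $m$ makes the left side strictly smaller. This proves part 1.

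If every Sylow $p$-subgroup is cyclic of order at most $p^2$, then $\ell(G)<\infty$ by (F3), Theorem 7.1 and Lemma 2.2. For the converse, recall that a $p$-group containing no $C_p\times C_p$ is cyclic or generalized quaternion. So any other $G$ contains $C_p\times C_p$, $Q_8$ or $C_{p^3}$ for some $p$. Then $\ell(G)=\infty$ by Lemma 2.2 together with Theorem B, Corollary 4.2 or Theorem 5.1, respectively. ∎

## References

[AGPP] A. Adem, J. Ge, J. Pan, N. Petrosyan, *Compatible actions and cohomology of crystallographic groups*, J. Algebra 320 (2008), 341–353.

[AP] A. Adem, J. Pan, *Toroidal orbifolds, gerbes and group cohomology*, Trans. Amer. Math. Soc. 358 (2006), 3969–3983.

[BF] D. Benson, M. Feshbach, *On the cohomology of split extensions*, Proc. Amer. Math. Soc. 121 (1994).

[Br] K. Brown, *Cohomology of Groups*, Springer, 1982.

[Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay Modules and Tate Cohomology*, Amer. Math. Soc., 2021.

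[C] G. Carlsson, *A counterexample to a conjecture of Steenrod*, Invent. Math. 64 (1981).

[CV] L. Charlap, A. Vasquez, *Characteristic classes for modules over groups I*, Trans. Amer. Math. Soc. 137 (1969).

[J] A. Jones, *Groups with a finite number of indecomposable integral representations*, Michigan Math. J. 10 (1963).

[LL] M. Langer, W. Lück, *On the group cohomology of the semi-direct product $\mathbb Z^n\rtimes_\rho\mathbb Z/m$ and a conjecture of Adem–Ge–Pan–Petrosyan*, arXiv:1105.4772.

[PP] N. Petrosyan, B. Putrycz, *On cohomology of crystallographic groups with cyclic holonomy of split type*, arXiv:1106.4216.

[PS] A. Petrov, A. Skorobogatov, *On spectral sequences for semiabelian varieties over non-closed fields*, arXiv:2411.15353.

[SV] L. J. Sánchez Saldaña, M. Velásquez, *On the group cohomology of groups of the form $\mathbb Z^n\rtimes\mathbb Z/m$ with $m$ square-free*, arXiv:2403.14569.

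[T] B. Totaro, *Cohomology of semidirect product groups*, J. Algebra 182 (1996).
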